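# Simpler Fixed-Parameter Algorithms for DAG Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** DAG Partitioning, a model for tracing quotations back to their sources, asks for arcs of total weight at most $k$ whose removal from a directed acyclic graph leaves exactly one sink in every weakly connected component. For graphs with $n$ vertices and $m$ arcs, van Bevern et al. [Discrete Appl. Math. 2017] solved it in $O(2^k(n+m))$ time and, given a tree decomposition of width $t$, in $2^{O(t^2)}n$ time.

We give short, self-contained proofs of both theorems. For the parameter $k$, branching on two arcs suffices. For treewidth, we do not record which vertex reaches which sink. We only count sinks and components, using $t+1$ colors.

The simpler treewidth algorithm is also faster. It runs in $2^{O(t\log t)}n$ time, and this exponent is optimal under the Exponential Time Hypothesis.

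## 1. Introduction

Quotations change as they are passed from one web site to the next. To group the variants by origin, Leskovec et al. [9] join each phrase by weighted arcs to the phrases it may derive from. The candidate origins are then the *sinks*, the vertices with no outgoing arc. One wants to discard links of small total weight so that every remaining group has a single origin.

> **DAG Partitioning**
>
> *Input:* An acyclic digraph $G=(V,A)$, weights $\omega\colon A\to\{1,2,\dots\}$, and an integer $k$.
>
> *Question:* Does $G$ have a partitioning set of weight at most $k$?

Here, a *partitioning set* is a set $S\subseteq A$ whose removal leaves exactly one sink in every weakly connected component.

**Known results.** The problem is NP-hard [9]. Alamdari and Mehrabian [1] solved it in $2^{O(t^2)}n$ time from a path decomposition of width $t$ and asked about treewidth. Van Bevern et al. [3] proved two main algorithmic theorems.

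The first [3, Theorem 1] gives the running time $O(2^k(n+m))$. The algorithm branches over all sinks available to a vertex and is analyzed by a recurrence.

The second [3, Theorem 6] gives the running time $2^{O(t^2)}n$ from a tree decomposition of width $t$, and has by far the longest proof in that paper. Each table entry is indexed by a subgraph of a bag, a reachability graph on the bag and some further sinks, and a partition. Forget, introduce, and join nodes each need their own procedure and two correctness proofs.

We know of no later simplification of either proof. For the related Multiway Cut problem, $2^{O(t\log t)}n^{O(1)}$ time is achievable [6] and, under the Exponential Time Hypothesis (ETH), optimal [2].

**Our results.** We reprove both theorems for arbitrary weights and with linear dependence on the size of the graph. For the first, the saving is modest: we keep the labeling order of [3, 9], but branch only two ways, which makes the recurrence unnecessary.

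For the second, we take a different route. Every component of an acyclic graph has a sink, so an arc set is a partitioning set exactly when it leaves as many components as sinks. It is therefore enough to *count* both. We show that components can be counted by a test inside single bags once the vertices are colored with $t+1$ colors. What remains is one recurrence, the same for all nodes of the decomposition, and it takes $2^{O(t\log t)}n$ time.

Several ingredients are classical. Our vertex order is a perfect elimination ordering of the chordal graph obtained by making each bag a clique. Such orderings are the standard tool for coloring chordal graphs [7] and for counting their components (see, e.g., [8, Section 4.1]). Remembering which vertices of a bag already have a suitable neighbor is familiar from Dominating Set [5, Chapter 7]. Our contribution is the reformulation in Lemma 2, which makes these tools sufficient.

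**Organization of this paper.** Section 2 contains the counting observation on which both algorithms rest. Section 3 treats the parameter $k$. Section 4 treats treewidth and ends with a matching lower bound, the only place where we rely on results from the literature.

## 2. Preliminaries and a basic observation

Graphs are finite and simple, and *component* means weakly connected component. For $S\subseteq A$, we write $\omega(S)$ for the total weight of $S$ and $G\setminus S$ for the graph $(V,A\setminus S)$. We denote by $\sigma(S)$ the number of sinks and by $\kappa(S)$ the number of components of $G\setminus S$. As in [3], arithmetic on weights takes constant time.

Part (ii) below is [3, Observation 1]. We derive it by counting.

**Observation 1.** *Let $S\subseteq A$.*

*(i) We have $\sigma(S)\ge\kappa(S)$, with equality if and only if $S$ is a partitioning set.*

*(ii) If $S$ is an inclusion-minimal partitioning set, then every sink of $G\setminus S$ is a sink of $G$.*

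*Proof.* (i) In an acyclic graph, following outgoing arcs from any vertex leads to a sink. Thus every component contains at least one sink.

(ii) Otherwise, some sink of $G\setminus S$ has an outgoing arc $a\in S$. Putting $a$ back lowers $\sigma$ by one and $\kappa$ by at most one. By (i), $S\setminus\{a\}$ is still a partitioning set, contrary to minimality. ∎

## 3. Parameter solution weight

We label vertices by the sinks they reach until the first conflict appears. One of two arcs then has to be deleted.

**Theorem 1.** *Algorithm 1 solves DAG Partitioning in $O(2^k(n+m))$ time.*

> **Algorithm 1:** $\mathrm{solve}(G,k)$
>
> 1. If $k<0$, return *no*.
> 2. For each vertex $v$ in reverse topological order:
>    - if $v$ is a sink, set $L[v]:=v$;
>    - else, if all out-neighbors of $v$ have the same label $s$, set $L[v]:=s$;
>    - else, pick out-neighbors $u,w$ of $v$ with $L[u]\ne L[w]$, and return whether $\mathrm{solve}(G\setminus\{a\},\,k-\omega(a))$ answers *yes* for some $a\in\{(v,u),(v,w)\}$.
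> 3. Return *yes*.

*Proof.* By induction, the label of a vertex is the only sink it reaches in $G$. If step 3 is executed, then the two ends of every arc have the same label, while distinct sinks have distinct labels. Hence the empty set is a partitioning set.

Suppose that the algorithm branches, and let $S$ be a minimal partitioning set. In $G\setminus S$, the vertex $u$ reaches some sink. By Observation 1(ii), this is a sink of $G$, so it is $L[u]$. Likewise, $w$ reaches $L[w]$ in $G\setminus S$. These two sinks lie in different components, so $S$ contains $(v,u)$ or $(v,w)$. A set $S$ containing an arc $a$ is a partitioning set for $G$ exactly when $S\setminus\{a\}$ is one for $G\setminus\{a\}$. Thus the branching is correct.

The recursion tree is binary and has depth at most $k+1$, and each call takes $O(n+m)$ time. ∎

## 4. Parameter treewidth

This section proves the following strengthening of [3, Theorem 6].

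**Theorem 2.** *DAG Partitioning can be solved in $2^{O(t\log t)}n$ time when the input comes with a tree decomposition of width $t$ of its underlying undirected graph.*

A *tree decomposition of width at most $t$* is a rooted tree $T$ with a *bag* $V_x\subseteq V$ of size at most $t+1$ at each node $x$. The two ends of every arc must share a bag. For every vertex $v$, the nodes whose bags contain $v$ must form a nonempty subtree, whose highest node we call $\mathrm{top}(v)$.

As usual, we take $T$ to have $O(n)$ nodes. (A larger tree is shrunk while it is read, by merging a node into its parent whenever the parent's bag contains its own.) Replacing nodes by paths of copies, we may also assume that every node has at most two children.

Order the vertices by nondecreasing depth of their top nodes, breaking ties arbitrarily, and put
$$B_v:=\{u\in V_{\mathrm{top}(v)} : u\text{ precedes }v\}.$$
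Then $|B_v|\le t$.

**Observation 2.** *If $u$ precedes $v$ and the two share a bag, then $u\in B_v$.*

*Proof.* Let $u,v\in V_x$. Both top nodes lie on the path from $x$ to the root, and $\mathrm{top}(v)$ is at least as deep as $\mathrm{top}(u)$. So $\mathrm{top}(v)$ lies between $x$ and $\mathrm{top}(u)$, and its bag contains $u$. ∎

### 4.1. Counting components with colors

A *coloring* is any map $f\colon V\to\{0,\dots,t\}$. Let $S_f$ be the set of arcs whose ends have different colors. Call $v$ a *leader* if no vertex of $B_v$ has the color of $v$, and let $\lambda(f)$ be the number of leaders. The next lemma lets us count leaders in place of components.

**Lemma 1.**

*(i) Every coloring $f$ satisfies $\lambda(f)\le\kappa(S_f)$.*

*(ii) For every $S\subseteq A$, there is a coloring $f$ with $S_f\subseteq S$ and $\lambda(f)\ge\kappa(S)$.*

*Proof.* (i) Suppose that two leaders lie in one component of $G\setminus S_f$. Then they are joined by a sequence of equally colored vertices in which consecutive members share a bag. Take a shortest such sequence, and let $z$ be the member that comes last in the vertex order. By Observation 2, the neighbors of $z$ in the sequence belong to $B_z$. If there are two, then they share the bag $V_{\mathrm{top}(z)}$, and $z$ could be omitted. If there is one, then $z$ is an end of the sequence but not a leader. Both cases are impossible.

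(ii) Process the components of $G\setminus S$ in the order of their first vertices. When we come to a component with first vertex $v$, the at most $t$ vertices of $B_v$ are already colored. Give the whole component a color that does not occur on $B_v$. This makes $v$ a leader, so $\lambda(f)\ge\kappa(S)$. Every arc outside $S$ lies within a component, so $S_f\subseteq S$. ∎

We now penalize any excess of sinks over leaders:
$$\mathrm{cost}(f):=\omega(S_f)+(k+1)\bigl(\sigma(S_f)-\lambda(f)\bigr).$$

**Lemma 2.** *For $k\ge0$, there is a partitioning set of weight at most $k$ if and only if there is a coloring of cost at most $k$.*

*Proof.* Let $\mathrm{cost}(f)\le k$. By Observation 1(i) and Lemma 1(i),
$$\sigma(S_f)\ge\kappa(S_f)\ge\lambda(f).$$
A strict inequality here would make the cost at least $k+1$. So equality holds throughout, and $S_f$ is a partitioning set of weight $\mathrm{cost}(f)\le k$.

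Conversely, let $S$ be a partitioning set with $\omega(S)\le k$, and take $f$ from Lemma 1(ii). Since $S_f\subseteq S$, we have
$$\sigma(S_f)\le\sigma(S)=\kappa(S)\le\lambda(f).$$
Hence $\mathrm{cost}(f)\le\omega(S_f)\le k$. ∎

### 4.2. Finding a cheapest coloring

Whether an arc belongs to $S_f$, and whether a vertex is a leader, can be read off the colors in one bag. To recognize sinks, we pass one more bit per vertex up the tree. It says whether an out-neighbor of the same color has been seen.

*Proof of Theorem 2.* A *state* of a node $x$ is a pair $(g,D)$ with $g\colon V_x\to\{0,\dots,t\}$ and $D\subseteq V_x$. It *fits* given states $(g_y,D_y)$ of the children $y$ of $x$ if

- (a) $g$ agrees with each $g_y$ on $V_x\cap V_y$, and
- (b) $D$ consists of those $v\in V_x$ that lie in some $D_y$ or have an out-neighbor $w\in V_x$ with $g(w)=g(v)$.

A choice of one state $(g_x,D_x)$ per node is *consistent* if every node's state fits those of its children.

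Consistent choices correspond one-to-one to colorings. Indeed, the nodes containing a given vertex form a subtree, so (a) says that the maps $g_x$ are the restrictions of a single coloring $f$. Condition (b) then determines the sets $D_x$ from the leaves upward.

Unfolding (b) over the subtree of nodes containing $v$ shows that $v\in D_{\mathrm{top}(v)}$ exactly when some bag contains $v$ and an out-neighbor of the same color. Since every arc lies in a bag,
$$v\notin D_{\mathrm{top}(v)}\iff v\text{ is a sink of }G\setminus S_f. \tag{1}$$

Let $A_v(g)$ be the set of arcs, in either direction, between $v$ and vertices $u\in B_v$ with $g(u)\neq g(v)$. Writing $[P]$ for $1$ if $P$ holds and $0$ otherwise, we give the state $(g,D)$ of $x$ the *charge*
$$c_x(g,D):=\sum_{v:\ \mathrm{top}(v)=x}\Bigl(\omega(A_v(g))+(k+1)\bigl([v\notin D]-[g(v)\notin g(B_v)]\bigr)\Bigr).$$
The charges of a consistent choice add up to $\mathrm{cost}(f)$. By Observation 2, each arc of $S_f$ is counted once, at its later end. The first bracket counts the sinks by (1), and the second counts the leaders.

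It remains to minimize the total charge. From the leaves upward, compute for every node $x$ and every state $s$ of $x$
$$\mathrm{Tab}_x(s):=c_x(s)+\min\sum_{y\text{ child of }x}\mathrm{Tab}_y(s_y).$$
The minimum ranges over all tuples $(s_y)$ of child states that $s$ fits, and is $\infty$ if there are none. At a leaf, the only candidate is the empty tuple.

The only constraints are those between a node and its children. So, by induction, $\mathrm{Tab}_x(s)$ is the least total charge of a consistent choice on the subtree rooted at $x$ that has state $s$ at $x$. The smallest entry at the root is therefore the least cost of a coloring. By Lemma 2, it suffices to compare this entry with $k$.

For the running time, store each arc with its later end. By Observation 2, each vertex stores at most $t$ arcs, so $m\le tn$ and the arcs inside a bag can be listed in $t^{O(1)}$ time. A node has at most $N=(2t+2)^{t+1}$ states and at most two children, so its table takes $N^3t^{O(1)}$ time. As there are $O(n)$ nodes, the total is $2^{O(t\log t)}n$. ∎

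### 4.3. Limits of treewidth algorithms

The exponent in Theorem 2 cannot be improved. This is a by-product and plays no role in the proofs above. We use two published results.

- Multiway Cut asks whether deleting at most $\ell$ edges from an undirected graph $H$ can pairwise separate a set $Z$ of terminals. Unless ETH fails, it has no $2^{o(p\log p)}n^{O(1)}$-time algorithm on graphs of pathwidth $p$ with $|Z|=\Theta(p)$ [2, Section 1.1].
- For a graph of treewidth $t$, a tree decomposition of width $O(t)$ can be found in $2^{O(t)}n$ time [4].

**Corollary 1.** *Unless ETH fails, the running time in Theorem 2 cannot be improved to $2^{o(t\log t)}n^{O(1)}$, even for unit weights.*

*Proof.* We use essentially the reduction of Leskovec et al. [9], as presented in [3, Section 5]. The digraph $G$ has vertex set $V(H)\cup E(H)$. It has arcs from every $v\in V(H)\setminus Z$ to all terminals, and from every edge of $H$ to its two ends. Thus $G$ is acyclic and its sinks are the terminals. Put $k:=\ell+(|Z|-1)\,|V(H)\setminus Z|$.

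The Multiway Cut instance is positive exactly when some map $L\colon V(H)\to Z$ fixing the terminals gives different labels to the ends of at most $\ell$ edges. Given such a map, delete the arcs from each $v\in V(H)\setminus Z$ to the terminals other than $L(v)$. Also delete one arc leaving each edge whose ends have different labels. This is a partitioning set of size at most $k$.

Conversely, take a minimal partitioning set of size at most $k$, and let $L(v)$ be the sink in the component of $v$. It is a terminal by Observation 1(ii). The set contains $|Z|-1$ arcs leaving each $v\in V(H)\setminus Z$ and an arc leaving each edge whose ends have different labels. So there are at most $\ell$ such edges.

Finally, add $Z$ to all bags of a width-$p$ path decomposition of $H$, and attach a bag $\{e,u,v\}$ for each edge $e=\{u,v\}$. This shows that $G$ has treewidth $O(p)$. The two quoted results now give the claim. ∎

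## 5. Outlook

Both algorithms rest on the fact that an acyclic graph has at least as many sinks as components. For treewidth, this turns DAG Partitioning into a coloring problem whose states consist of one color and one bit per vertex of a bag.

We have not implemented the algorithms or optimized the constant in the exponent of Theorem 2. It would be interesting to determine the best such constant, and whether the base $2$ in Theorem 1 can be lowered.
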